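# The 2-Local Integral Cohomology of the McLaughlin Group and Some Related Simple Groups

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

The simple groups $PSU_4(3)\subset McL$ have a common Sylow 2-subgroup, and the extension $3^{\cdot}McL{:}2$ has odd index in the Lyons group $Ly$. Their mod 2 cohomology was studied by Adem and Milgram [AM] and by Adem, Karagueuzian, Milgram and Umland [AKMU]. The orders of the higher Bocksteins were left open in [AM, §4].

Here we determine the 2-primary *integral* cohomology of all three simple groups in every dimension. We also determine the mod 2 cohomology of every group $PSL_4^\epsilon(q)$ with $q\equiv\epsilon \bmod 4$, where $PSL^+=PSL$ and $PSL^-=PSU$.

Coefficients are in $\mathbb F_2$ unless shown. Subscripts on classes give dimensions, and $R(x,y,\dots)$ is the free $R$-module on the listed classes. We put
$$A=\mathbb Z_{(2)}[\alpha_8,\alpha_{12}],\qquad A_0=A/(16\alpha_8,\,8\alpha_{12}),\qquad P=A/2=\mathbb F_2[d_8,d_{12}],$$
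and $I_6=H^*(2^4)^{\mathcal A_6}$, $I_7=H^*(2^4)^{\mathcal A_7}$. These rings of invariants are recalled in §2.

THEOREM A: *Let $G=PSL_4^\epsilon(q)$ with $q\equiv\epsilon\bmod 4$.*

*(1) If $q\not\equiv\epsilon \bmod 8$, there is an exact sequence*
$$0\to P(a_2,a_7,a_{11},a_{14},a_{17})\to H^*(G)\to I_6\oplus I_6\to P(1,w_3,b_{15})\to0.$$

*(2) If $q\equiv\epsilon\bmod 8$, then $H^*(G)$ is free over $P$ and is generated as a ring in dimensions $\le15$. Its Poincaré series is*
$$\frac1{(1-t^8)(1-t^{12})}\left[\frac{2(1+t^9)(1+t^{15})}{(1-t^3)(1-t^5)}-(1+t^9)(1-t^8)+\frac{t^2(1+t^3)(1+t^5)(1+t^7)}{1-t^2}\right].$$ ∎

THEOREM B: *There is an isomorphism of graded $A$-modules*
$$H^*(PSU_4(3);\mathbb Z_{(2)})\cong A_0\oplus (A/4)(\hat w_3,\hat b_{15},\hat w_3\hat b_{15})\oplus P(\hat z_{19})\oplus Sq^1I_6\oplus Sq^1I_6 .$$ ∎

Our main result concerns the McLaughlin group.

THEOREM C: *There is an isomorphism of graded $A$-modules*
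$$H^*(McL;\mathbb Z_{(2)})\cong A_0\oplus (A/4)(\hat x_{18})\oplus P(\hat z_{19})\oplus Sq^1I_7\oplus Sq^1I_7,$$
*and there is an exact sequence*
$$0\to P(a_7,a_{11},a_{17})\to H^*(McL)\to I_7\oplus I_7\to P\to0.$$ ∎

The nonzero groups $H^n(McL;\mathbb Z_{(2)})$ with $0<n\le24$ are therefore as follows.

| 8 | 12 | 15 | 16 | 18 | 19 | 20 | 21 | 23 | 24 |
|---|---|---|---|---|---|---|---|---|---|
| $\mathbb Z/16$ | $\mathbb Z/8$ | $(\mathbb Z/2)^2$ | $\mathbb Z/16$ | $\mathbb Z/4$ | $\mathbb Z/2$ | $\mathbb Z/8$ | $(\mathbb Z/2)^2$ | $(\mathbb Z/2)^2$ | $\mathbb Z/16\oplus\mathbb Z/8$ |

Combining this with the mod 2 calculation of [AKMU] gives the Lyons group.

THEOREM D: *There is an isomorphism of graded $A$-modules*
$$H^*(Ly;\mathbb Z_{(2)})\cong A_0\oplus(A/4)(\hat z_{19})\oplus Sq^1I_7\oplus v_7^2\,\mathbb F_2[v_4,v_6^2,v_7],$$
*where $\alpha_8,\alpha_{12}$ act on the last summand as $v_4^2,v_6^2$.* ∎

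The two exact sequences above differ from Theorems A and B of [AM]. (We cite the arXiv version throughout and have not compared it with the journal version.) There the class $a_{17}$ is absent, and the cokernels have an extra generator in dimension 18. Lemma 2.5 shows that such a generator is impossible. The radical of the cohomology of the Sylow subgroup, as quoted in [AM, 2.1], has nothing in dimension 17. The later paper [AKMU, §3] does record a five-dimensional nilpotent generator for $Syl_2(L_3(4))$, which accounts for such a class.

We therefore prove the two sequences from the beginning. We claim no priority for them, since the mod 2 rings of individual groups of this size are also accessible to the machine methods of Green and King [K]. To our knowledge Theorem A(2) and the integral results are new. In [AKMU, §0] both $d_8$ and $d_{12}$ are described in passing as $\mathbb Z/8$-Bocksteins; the order for $d_8$ is in fact 16.

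Our method is the Serre spectral sequence of a fibration of $BG$ over $BPU(4)$, with fibre $SU(4)$. Fibrations of this kind are due to Friedlander [Fr], and have been used over bases with polynomial cohomology by Grbić [G] and others. Our base is not polynomial, and its cohomology was found by Toda [T] and Fan [Fa]. The differentials are determined by localization in the style of Quillen [Q] and by Symonds' regularity theorem [S]. The plan of passing from $PSU_4(3)$ to $McL$ through the two classes of $2^4$'s comes from [AM].

Theorem A is proved in §3, and Theorems B, C and D in §4, §5 and §6. We do not treat odd primes, or integral coefficients when $q\equiv\epsilon\bmod8$.

## §1 Preliminaries on the Subgroup Structure

Let $k=\overline{\mathbb F}_q$ and $Q=\epsilon q$, and let $2^\nu$ be the exact power of 2 dividing $Q-1$. Thus $\nu\ge2$. Let $\sigma$ be the standard endomorphism of $GL_4(k)$ with fixed group $GL_4^\epsilon(q)$. Put $G=PSL_4^\epsilon(q)$ and $\hat G=PGL_4(k)^\sigma$. The determinant modulo fourth powers identifies $\hat G/G$ with $\mathbb Z/4$.

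Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\mathrm{diag}(1,-1)$. Let $\tilde V\subset SL_4(k)^\sigma$ be generated by $X\otimes1$, $Z\otimes1$, $1\otimes X$, $1\otimes Z$ and the scalar $i$ of order four. Its image $V\cong2^4$ is self-centralizing in $PGL_4(k)$, and the normalizer of $V$ is $V.Sp_4(2)=V.\mathcal S_6$. The same matrices define $V\subset PU(4)$.

LEMMA 1.1: *(1) An elementary abelian 2-subgroup of $PGL_4(k)$ or $PU(4)$ lies in a torus or is conjugate into $V$.*

*(2) If $\nu=2$, then $G$ has two classes of subgroups $2^4$, with Weyl group $\mathcal A_6$. If $\nu\ge3$, it has four, with Weyl group $\mathcal S_6$. In both cases $\hat G$ permutes the classes transitively.*

PROOF: (1) If the lifts of the elements commute, they are simultaneously diagonalizable. Otherwise the subgroup contains a conjugate of $\langle X\otimes1,Z\otimes1\rangle$, whose centralizer is $2^2\times PGL_2$ (or $2^2\times PU(2)$). Every elementary abelian 2-subgroup of the second factor is conjugate into $\langle X,Z\rangle$.

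(2) By (1), a $2^4$ in $G$ has the form $hVh^{-1}$. Since $\sigma$ fixes $h\tilde Vh^{-1}$ elementwise, $h^{-1}\sigma(h)$ commutes with $\tilde V$ and is a scalar. Hence $h\in\hat G$. In particular the normalizer of $V$ lies in $\hat G$.

This normalizer is generated by $V$ and the conjugates in it of $\mathrm{diag}(1,1,i,i)$, which induces a transvection. Its image in $\hat G/G$ is therefore generated by the class of the determinant $-1$. That class is trivial exactly when $\nu\ge3$. ∎

We choose representatives $V_1,V_2,\dots$ for these classes and identify each with $V$ by conjugation in $\hat G$.

For $U=PSU_4(3)$ we have $Q=-3$ and $\nu=2$. We use the following facts from [Co] (see also [AM, §1]).

- $U$ has one class of involutions and has index 275 in $McL$.
- $V_1$ and $V_2$ are not conjugate in $McL$, and their normalizers there are $2^4{:}\mathcal A_7$.
- The Sylow 2-subgroup of $U$ is that of $2^{\cdot}\mathcal A_8\supset SL_2(9)$. So $U$ contains a quaternion group $Q_{16}$.

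## §2 Preliminaries on Cohomology

*The rings of invariants*

In symplectic coordinates $\xi_1,\eta_1,\xi_2,\eta_2$ on $V$, let $w=w_3$, $\gamma_5$, $\gamma_9$ be the sums $\sum_j(\xi_j\eta_j^{2^n}+\xi_j^{2^n}\eta_j)$ for $n=1,2,3$. Let $d_8,d_{12},d_{14},d_{15}$ be the Dickson invariants, so $d_{15}$ is the product of the nonzero linear forms. From [B, §8.3] and [AMi] we have
$$\begin{aligned}
D&:=H^*(V)^{\mathcal S_6}=\mathbb F_2[w,\gamma_5,d_8,d_{12}](1,\gamma_9),\qquad I_6=D(1,b_{15}),\\
I_7&=\mathbb F_2[d_8,d_{12},d_{14},d_{15}](1,x_{18},x_{20},x_{21},x_{24},x_{25},x_{27},x_{45}).
\end{aligned}$$
Any element of $I_6^{15}$ outside $D$ serves as $b_{15}$. Direct calculation gives
$$Sq^1w=0,\quad Sq^2w=\gamma_5,\quad Sq^1\gamma_5=w^2,\quad Sq^2\gamma_5=0,\quad Sq^4\gamma_5=\gamma_9,\quad Sq^1\gamma_9=\gamma_5^2.$$
Also $Sq^1d_8=Sq^1d_{12}=0$ and $Sq^1d_{14}=d_{15}$. The cubic $w$ defines a smooth surface, so $wD$ is a prime ideal. It contains neither $\gamma_5$ nor $d_{15}$.

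Put $D^+=(w,\gamma_5,\gamma_9)$ and $J=(w^2,\gamma_5,\gamma_9)$. For dimensional reasons $\gamma_9^2\in(w^2,\gamma_5)$. Hence $D/D^+=P$, $D/J=P(1,w)$ and $D^+=J\oplus Pw$.

Write $h(-)$ for homology with respect to $Sq^1$. The complex $D$ is the Koszul complex of the sequence $w^2,\gamma_5^2$ in $P[w,\gamma_5^2]$. Therefore
$$h(D)=P(1,w),\qquad h(J)=0.\tag{2.1}$$

*The base space*

Let $Y$ be the 2-completion of $BPU(4)$ and $\mathcal H=H^*(Y)$. Toda's theorem [T], as stated in [Fa, §2], is
$$\mathcal H=\mathbb F_2[a_2,g_3,g_5,g_8,g_9,g_{12}]/(a_2g_3,\ a_2g_5,\ a_2g_9,\ g_9^2+g_3^2g_{12}+g_5^2g_8).$$
We need the following from Fan's description of the integral cohomology of $BPU(4)$ [Fa].

- Its image in $H^*(BU(4);\mathbb Z)$ is the kernel of the derivation $c_j\mapsto(5-j)c_{j-1}$.
- $H^3=\mathbb Z/4$, with generator $\hat w$.
- $H^4=\mathbb Z$, with a generator mapping to $8c_2-3c_1^2$. This generator reduces to $a_2^2$.
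- $H^8$ is torsion free, and the torsion of $H^{12}$ is $\mathbb Z/2$, generated by $\hat w^4$.

In particular there are integral classes $\alpha_8,\alpha_{12}$ with images
$$12c_4-3c_1c_3+c_2^2,\qquad 27c_1^2c_4+27c_3^2-9c_1c_2c_3-72c_2c_4+2c_2^3 .$$

LEMMA 2.2: *Restriction to $V$ maps $\mathcal H$ onto $D$ with kernel $N=a_2\mathcal H$. After possibly adding $\hat w^4$ to $\alpha_{12}$, the classes $\alpha_8,\alpha_{12}$ restrict to $d_8,d_{12}$. We can regard $D$ as a subring of $\mathcal H$, containing the reductions of these classes, in such a way that*
$$\mathcal H=D\oplus N,\qquad N=a_2P[a_2],\qquad a_2D^+=0.$$

PROOF: The restriction lands in $D$, and it kills $a_2$ because $D^2=0$. The ring $\mathcal H/N$ is a four-dimensional domain over which $H^*(V)$ is finite, so it embeds in $D$. The two rings have the same Poincaré series.

Integral classes reduce to $Sq^1$-cycles. The cycles in $D^8$ are spanned by $d_8$, and those in $D^{12}$ by $d_{12}$ and $w^4$. On the involution $Z\otimes1$, the class $\alpha_8$ reduces to $c_2^2\ne0$. On the diagonal four-group in $V$, the class $\alpha_{12}$ reduces to $c_3^2\neq0$, while $w$ vanishes. This identifies the restrictions.

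The reductions of $\alpha_8,\alpha_{12}$ are thus indecomposable. The required subring is the sum of the polynomial ring they generate and the ideal $(g_3,g_5,g_9)$. ∎

*The fibration*

By Friedlander and Mislin [FM], $BPGL_4(k)^\wedge_2\simeq Y$. The inclusion of $G$ therefore gives a map $\pi:BG^\wedge_2\to Y$. On a 2-subgroup it is induced by the Brauer lift of the given projective representation. The map $\sigma$ becomes a self-map $\psi$ of $Y$, acting on rational cohomology in dimension $2n$ by $Q^n$, and $\psi\pi\simeq\pi$.

The central extensions by $\mathbb Z/4$ show that $BSL_4^\epsilon(q)^\wedge_2\to BSU(4)^\wedge_2$ is pulled back from $\pi$. By [Fr, Theorem 12.2] the former map is the homotopy equalizer of the identity and the Adams operation $\psi^Q$. So we have a fibration
$$SU(4)^\wedge_2\longrightarrow BG^\wedge_2\xrightarrow{\ \pi\ }Y.\tag{2.3}$$
The cohomology of the fibre is the exterior algebra $\Lambda(y_3,y_5,y_7)$, and $Sq^2y_3=y_5$ mod 2. After pulling back to $BSU(4)$, the integral class $y_3$ transgresses to $\pm(Q^2-1)c_2$.

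The next lemma is a form of Quillen's localization theorem. Let $W_i$ be the Weyl group of $V_i$ in $G$.

LEMMA 2.4: *The restriction $res:H^*(G)\to\bigoplus_iH^*(V_i)^{W_i}$ becomes an isomorphism on inverting $d_{15}$. Its target is a free $D$-module of rank four.*

PROOF: Transfers from proper subgroups of $V_i$ to $V_i$ vanish. By the double coset formula, $tr_{V_i}^G(z)$ restricts to the $W_i$-trace of $z$ on $V_i$ and to zero on the other $V_j$. The group $W_i$ acts freely off the hypersurface $d_{15}=0$, so the trace is onto after inverting $d_{15}$. This proves surjectivity.

Choose a sum $\theta$ of such transfers that restricts to $d_{15}^n$ on every $V_i$. By 1.1(1), $d_{15}$ vanishes on elementary abelian subgroups of rank less than four. So $d_{15}\theta+d_{15}^{n+1}$ vanishes on all elementary abelian subgroups, and is nilpotent by [Q]. It follows that some power of $d_{15}$ is a multiple of $\theta$. But $\theta$ annihilates the kernel of $res$, by Frobenius reciprocity. The rank is given by 1.1(2). ∎

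Symonds [S] proved that, for any finite group $\Gamma$, the local cohomology $H^i_{\mathfrak m}(H^*(\Gamma))$ vanishes in dimensions greater than $-i$.

LEMMA 2.5: *Let $0\to R\to H^*(\Gamma)\to L\to C\to0$ be an exact sequence of finitely generated graded $H^*(\Gamma)$-modules. Suppose that $R$ has Krull dimension at most two and that $L$ is Cohen–Macaulay of dimension four. If $C$ is free of finite rank over a subring $\mathbb F_2[d_8,d_{12}]$, then its generators have dimension at most 17.*

PROOF: Let $K$ be the image in $L$. The hypotheses give
$$H^2_{\mathfrak m}(C)\hookrightarrow H^3_{\mathfrak m}(K)\cong H^3_{\mathfrak m}(H^*(\Gamma)).$$
A generator of $C$ in dimension $n$ contributes to $H^2_{\mathfrak m}(C)$ in dimension $n-20$. Hence $n-20\le-3$. ∎

## §3 The Structure of $H^*(PSL_4^\epsilon(q))$

Write $M=H^*(G)$. The Serre spectral sequence of (2.3) has $E_2=\mathcal H\otimes\Lambda(y_3,y_5,y_7)$. Its nonzero rows are numbered $0,3,5,7,8,10,12,15$. We write $\partial_r$ for the differentials, put $y_{15}=y_3y_5y_7$, and let $M_j\subset M$ be the submodule coming from rows $\le j$.

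The Steenrod squares preserve the skeletal filtration. They therefore act on the spectral sequence through their action on the fibre, and this action commutes with the differentials.

The *localized* spectral sequence is obtained by inverting $d_{15}$, which kills $N$. By 2.4 it converges to a torsion-free module of rank four. Its bottom row is never hit, since $D$ restricts injectively to $V_1$.

*The differentials $\partial_3$, $\partial_4$ and $\partial_5$*

LEMMA 3.1: *We have $\partial_4y_3=a_2^2$ if $\nu=2$, and $\partial_4y_3=0$ if $\nu\geq3$. The class $y_5$ is a permanent cycle, and $\partial_3y_7=wy_5$.*

PROOF: The generator of $H^4(Y;\mathbb Z_2)$ pulls back to $8c_2$ on $BSU(4)$. So $y_3$ transgresses to $\pm(Q^2-1)/8$ times this generator, and the coefficient is odd exactly when $\nu=2$. Since $Sq^1a_2=0$, we have $Sq^2(a_2^2)=0$. Hence $y_5=Sq^2y_3$ transgresses to zero.

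Suppose $\partial_3y_7=0$. Then $\partial_3$ vanishes identically, and $\gamma_5y_5\ne0$ in $E_5$. If $\partial_5y_7=\gamma_5y_3$, applying $Sq^2$ gives $0=\gamma_5y_5$, which is false. So $y_7$ is transgressive. The localized spectral sequence then collapses and has rank eight, a contradiction. The only other possible value of $\partial_3y_7$ is $wy_5$. ∎

Since the annihilator of $w$ is $N$, we obtain
$$E_4=\mathcal H(1,y_3,y_5y_7,y_{15})\oplus(\mathcal H/w)(y_5,y_3y_5)\oplus Ny_7\oplus Ny_3y_7 .$$
After localizing, rows $0,3,12,15$ are free of rank one, and the others are torsion or zero. The total rank is already four. *So no later differential hits any of these four localized rows.*

LEMMA 3.2: *There is a nonzero idempotent $e\in\bigoplus_iH^0(V_i)$, vanishing on $V_1$, with the following properties. The permanent cycles $wy_3$, $\gamma_5y_3$, $y_5$ have representatives $u_6,u_8,\tau_5$ restricting to $w^2e$, $w\gamma_5e$, $\gamma_5e$. The class $\tau_9=Sq^4\tau_5$ restricts to $\gamma_9e$ and represents $a_2y_7$.*

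PROOF: Below dimension 15 all restrictions lie in $D$. So, by adding elements of $D$, we may choose $u_6,u_8,\tau_5$ to vanish on $V_1$. Since $D^6=\langle w^2\rangle$, we have $res(u_6)=w^2e$ for an idempotent $e$. It is nonzero because row 3 survives localization.

An element of $M_0$ that vanishes on $V_1$ vanishes on every $V_i$. Applying this to $wu_8+\gamma_5u_6$ gives $res(u_8)=w\gamma_5e$. Next, $Sq^2u_8$ has leading term $\gamma_5y_5$, and $\mathcal H^7=0$. Thus $Sq^2u_8+\gamma_5\tau_5\in M_0$. Since $Sq^2(w\gamma_5)=\gamma_5^2$, we get $res(\tau_5)=\gamma_5e$, and so $res(\tau_9)=\gamma_9e$.

In dimension 9, the restriction of $M_5$ is spanned by diagonal classes and $w^3e$. Hence $\tau_9\notin M_5$. The only class of total dimension 9 in a higher row is $a_2y_7$. ∎

LEMMA 3.3: $\partial_5(y_5y_7)=\gamma_5y_3y_5$.

PROOF: The only other possible value is zero. Tensor the spectral sequence with the local ring $\mathcal O$ of $D$ at the prime $wD$, in which $\gamma_5$ and $d_{15}$ are units. At $E_4$, rows 5 and 8 become copies of the field $\mathcal O/w$, and rows 7 and 10 vanish.

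By 3.2, $M_3\otimes\mathcal O=\mathcal O(1,we)$ and $M_5\otimes\mathcal O=\mathcal O(1,e)$. These differ, so row 5 is never hit. Moreover $\bigoplus_iH^*(V_i)^{W_i}\otimes\mathcal O$ has torsion-free quotient by $\mathcal O(1,e)$. So the torsion row 8 must be killed.

If $\partial_5(y_5y_7)=0$, then $y_5y_7$ is a permanent cycle over $\mathcal O$, because rows $0,3,5$ cannot be hit. So is $y_{15}=y_3\cdot y_5y_7$. Then nothing kills row 8, a contradiction. ∎

These lemmas and the product structure determine $\partial_4$ and $\partial_5$. The $E_6$-term is as follows.

| row | $\nu\ge3$ | $\nu=2$ |
|---|---|---|
| 0 | $D\oplus N$ | $D\oplus Pa_2$ |
| 3 | $(D\oplus N)y_3$ | $D^+y_3$ |
| 5 | $(D/w\oplus N)y_5$ | $(D/w\oplus Pa_2)y_5$ |
| 7 | $Ny_7$ | $P(a_2,a_2^2)y_7$ |
| 8 | $(P(1,\gamma_9)\oplus N)y_3y_5$ | $P\gamma_9y_3y_5$ |
| 10 | $Ny_3y_7$ | $0$ |
| 12 | $(wD\oplus N)y_5y_7$ | $(wD\oplus Pa_2)y_5y_7$ |
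| 15 | $(D\oplus N)y_{15}$ | $D^+y_{15}$ |

Every row is free over $P$. In summing the Poincaré series we use $(1-t^3)(1-t^5)D(t)=(1+t^9)P(t)$, where $D(t)$ and $P(t)$ are the series of $D$ and $P$.

*The case $\nu\ge3$*

PROOF OF THEOREM A(2): As an $\mathcal H$-algebra, $E_6$ is generated by the permanent cycles $y_3,y_5,a_2y_7$ together with $wy_5y_7$ and $y_{15}$. The products of the last two classes with $a_2$ are $0$ and $y_3\cdot y_5\cdot a_2y_7$, which are permanent cycles.

Assume $E_r=E_6$. Then $\partial_r$ of either class has total dimension 16 and is annihilated by $a_2$. The table shows that such elements occur only in $D^+$ and $D^+y_3$. These inject into localized rows that are never hit, so $\partial_r=0$. By induction $E_6=E_\infty$.

The freeness and the bound on generators follow. The sum of the rows is
$$2(1+t^{15})D(t)-(1+t^9)(1-t^8)P(t)+\frac{t^2(1+t^3)(1+t^5)(1+t^7)}{1-t^2}P(t),$$
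which is the stated series. ∎

*The case $\nu=2$*

PROOF OF THEOREM A(1): Now $e=(0,1)$, and the Poincaré series of $E_6$ is
$$2(1+t^{15})D(t)+(t^2+t^7+t^{11}+t^{14}+t^{17}-1-t^3-t^{15})P(t).\tag{3.4}$$
Let $K\subset I_6\oplus I_6$ be the image of $res$ and $R$ its kernel. By 3.2, $K$ contains
$$K_0=\{(f,g)\in D\oplus D: f-g\in J\}.$$

In total dimension 16, the part of $E_6$ below row 12 lies in $D$ and $D^+y_3$, which cannot be hit. So $wy_5y_7$ is a permanent cycle. Let $b\in M^{15}$ represent it, and write $res(b)=(b',b'')$.

The restriction of $M_8$ lies in the span of $1$ and $e$ over the fraction field of $D$, and hence in $D\oplus D$. The restriction of $b$ does not, since $b$ is nonzero in the localized row 12. So the image of $M^{15}$ in $(I_6/D)^{15}\oplus(I_6/D)^{15}=\mathbb F_2^2$ is a line. The group $\hat G$ preserves this line and interchanges the two summands. Therefore neither $b'$ nor $b''$ lies in $D$. It follows that
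$$K\supset K_1:=K_0(1,b),\qquad (I_6\oplus I_6)/K_1\cong P(1,w,b,wb).$$

Let $\int:M^n\to\mathcal H^{n-15}$ be integration along the fibre. It has kernel $M_{12}$ and takes values in $D^+$. Over the fraction field of $D$, the module $M$ has basis $1,e,b,eb$, and $\int$ kills the first three elements. Hence $\int\tau_5b\neq0$, so $\int\tau_5b=\gamma_5$ and $\int eb=1$. The classes $u_6b$, $\tau_5b$, $\tau_9b$ now show that $Jy_{15}$ consists of permanent cycles.

Define five elements of $R$:
$$a_2,\qquad a_7=a_2\tau_5,\qquad a_{11}=a_2\tau_9,\qquad a_{14}=\tau_5(\tau_9+\gamma_9),\qquad a_{17}=wa_{14}.$$
The first four represent $a_2$, $a_2y_5$, $a_2^2y_7$, $a_2y_5y_7$. The class $w\tau_9$ lies in $M_3$, because $wa_2=0$ and $\mathcal H^7=0$. It restricts to $\gamma_9\cdot we$, so it represents $\gamma_9y_3$. Hence $a_{17}$ represents $\gamma_9y_3y_5$.

We have now shown that $E_6$ is spanned by $Pwy_{15}$ together with permanent cycles whose representatives restrict into $K_1$.

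Suppose that $wy_{15}$ supports a nonzero differential. The first such differential is injective on $Pwy_{15}$, since $E_6$ is free over $P$. Then $K=K_1$, and by (3.4) the kernel $R$ has Krull dimension at most two. The cokernel has a generator in dimension 18, contrary to 2.5.

Thus $E_6=E_\infty$, and there is a class $x\in M^{18}$ with $\int x=w$. Since $w\notin J$, its restriction is not in $K_1$. The quotient $(I_6\oplus I_6)/K_1$ is one-dimensional in dimension 18, so we may choose $x$ with
$$res(x)=(0,wb'').$$
Then $K=K_1+P\,res(x)$, and the cokernel of $res$ is $P(1,w,b)$.

By (3.4), $R$ has Poincaré series $(t^2+t^7+t^{11}+t^{14}+t^{17})P(t)$. The five classes $a_i$ are independent over $P$ in $E_\infty$, so they form a basis of $R$. ∎

## §4 The Bockstein Spectral Sequence for $PSU_4(3)$

Take $G=U$, and keep the notation of §3. Let $(B_r,\beta_r)$ be the Bockstein spectral sequence, so that $B_1=M$, $\beta_1=Sq^1$, and each $\beta_r$ is a derivation. Let $\delta_m$ be the integral Bockstein on $\mathbb Z/m$-cohomology. Since $\hat w$ has order four on $Y$, we have $\beta_2a_2=w$.

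LEMMA 4.1: *The classes $\alpha_8,\alpha_{12}$ have orders 16 and 8 on $U$. There are lifts $\tilde a_7$ of $a_7$ modulo 16, and $\tilde a_{11}$ of $a_{11}$ modulo 8, with*
$$\delta_{16}\tilde a_7=\alpha_8,\qquad\delta_8\tilde a_{11}=\alpha_{12}.$$
*On $Q_{16}$ the classes $d_8^i$, $d_8^ia_7$, $d_8^ia_{11}$ are nonzero, while $w$ and $d_{12}$ vanish.*

PROOF: On $Y$ we have $\psi^*\alpha_8=Q^4\alpha_8$ and $\psi^*\alpha_{12}=Q^6\alpha_{12}+\lambda\hat w^4$. Restriction to $V$, where $\psi^*$ has no effect, shows that $\lambda=0$. So on $U$ these classes are killed by $Q^4-1=80$ and $Q^6-1=728$, and hence by 16 and 8.

The Schur multiplier of $Q_{16}$ is trivial, so $Q_{16}\to PU(4)$ lifts to $U(4)$. The central involution is conjugate into $V$, so it has eigenvalues $1,1,-1,-1$. The lift is therefore $\rho\oplus\rho'$, where $\rho$ is faithful and irreducible of degree two, and $\rho'$ factors through the dihedral group of order 8.

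Recall that $H^{4i}(Q_{16};\mathbb Z)=\mathbb Z/16$ for $i>0$, with generator $u^i$, where $u=c_2(\rho)$. The groups in dimensions $4i+2$ are elementary, and those in odd dimensions vanish. Now $c_1(\rho)=0$, $2c_1(\rho')=0$ and $4c_2(\rho')=0$. The formulas of §2 give
$$\alpha_8\equiv u^2,\qquad \alpha_{12}\equiv2u^3\pmod 4 .$$
This proves the orders, and the claims about $d_8^i$, $d_{12}$ and $w$.

Choose $\tilde a_7$ and $\tilde a_{11}$ with the stated Bocksteins. They restrict to generators of $H^7(Q_{16};\mathbb Z/16)$ and $H^{11}(Q_{16};\mathbb Z/8)$, so their mod 2 reductions are nonzero on $Q_{16}$. We have $M^7=\langle a_7\rangle$, and the $Sq^1$-cycles in $M^{11}$ are spanned by $a_{11}$ and $d_8w$. After subtracting $\alpha_8\hat w$ from $\tilde a_{11}$ if necessary, the reductions are $a_7$ and $a_{11}$. Finally, multiplication by $d_8$ is injective on $H^*(Q_{16})$. ∎

The integral cohomology of $Q_{16}$ also gives the following test.

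(4.2) *In dimensions congruent to $0$ or $3$ mod $4$, a class hit by $\beta_1$, $\beta_2$ or $\beta_3$ restricts to zero on $Q_{16}$.*

*The first differential*

We have $M^{16}\cong K_0^{16}$, and $h(K_0)=P(1,w)$ by (2.1). So $Sq^1b$ is a multiple of $d_8^2$ plus $Sq^1$ of an element of $M_7$. The multiple is zero by (4.2). After changing $b$, we may assume $Sq^1b=0$. It follows that
$$h(I_6)=P(1,w,b,wb).$$
The cokernel $P(1,w,b)$ of $res$ is generated by images of cycles. Therefore
$$h(K)=P(1,w,b,wb,x),\qquad Sq^1K=Sq^1I_6\oplus Sq^1I_6 .$$

On $R$ the operation $Sq^1$ is zero. For $a_2,a_7,a_{11}$ this holds for dimensional reasons. For $a_{14}$ the only other possible value is $d_8a_7$, which (4.2) excludes. For $a_{17}=wa_{14}$ it then follows from the product rule.

To find $B_2$ it remains only to compute $Sq^1x$. It lies in $R^{19}=\langle d_8a_{11},d_{12}a_7\rangle$, and by (4.2) it is $0$ or $d_{12}a_7$. In either case $B_2^{16}=\langle d_8^2\rangle$, so (4.2) also gives $\beta_2b=0$.

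LEMMA 4.3: $Sq^1x=d_{12}a_7$.

PROOF: Let $a$ be the reduction of $\tilde a_7$ mod 8, and let $a'=\tilde a_{11}$. Since $a_7a_{11}=a_2^2\tau_5\tau_9=0$, we can write $aa'=\iota(c)$. Here $c\in H^{18}(U;\mathbb Z/4)$ and $\iota$ is induced by the inclusion $\mathbb Z/4\to\mathbb Z/8$.

We have $\delta_4c=\delta_8(aa')$, $\delta_8a=2\alpha_8$ and $\delta_8a'=\alpha_{12}$. So the mod 2 reduction $\bar c$ is a $Sq^1$-cycle, and
$$\beta_2\bar c=d_{12}a_7 .$$

We claim that $\int\bar c=0$. Consider the Serre spectral sequence with $\mathbb Z/8$ coefficients, where $H^1(Y;\mathbb Z/8)=0$ and $H^3(Y;\mathbb Z/8)=\mathbb Z/4$. By 3.1, $\partial_3y_7$ is an odd multiple of $\hat wy_5$, so it has order four. Hence $a$ restricts on the fibre to a multiple of $4y_7$.

The class $a'$ has filtration at least three, because the fibre has no cohomology in dimensions 9 and 11. So the leading term of $aa'$ in $E_2^{3,15}=\mathbb Z/4$ is a multiple of 4. Thus $\iota(\int c)=\int aa'=0$. Both $H^3(Y;\mathbb Z/4)$ and $H^3(Y;\mathbb Z/8)$ are cyclic of order four on $\hat w$, and $\iota$ is multiplication by 2. So $\int c$ is even, which proves the claim.

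Now suppose $Sq^1x=0$. Then $B_2^{18}=\langle d_8^2a_2,wb,x\rangle$, and $d_{12}a_7$ and $d_8^2w$ are independent in $B_2^{19}$. The map $\int$ kills $d_8^2a_2$ and $wb$. It kills $Sq^1M^{17}$ as well, since $M^{17}$ has filtration at least five. But $\int x\ne0$.

Hence the class of $\bar c$ lies in $\langle d_8^2a_2,wb\rangle$, and $\beta_2\bar c\in\langle d_8^2w\rangle$. This is a contradiction. ∎

Consequently
$$B_2=P(1,a_2,w,a_{11},a_{14},b,a_{17},wb)\oplus\mathbb F_2[d_8](a_7),$$
and there is an exact sequence
$$0\to P(d_{12}a_7)\to Sq^1M\to Sq^1I_6\oplus Sq^1I_6\to0.\tag{4.4}$$

*The higher differentials*

PROPOSITION 4.5: *After possibly adding $d_{12}w$ to $b$, the higher differentials are generated over $P$ by*
$$\beta_2a_2=w,\quad\beta_2a_{14}=b,\quad\beta_2a_{17}=wb,\quad\beta_3a_{11}=d_{12},\quad\beta_4a_7=d_8.$$

PROOF: Since $a_2a_{14}\in R^{16}=0$, applying $\beta_2$ gives
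$$a_2\,\beta_2a_{14}=wa_{14}=a_{17}\ne0.$$
We have $B_2^{15}=\langle b,d_{12}w,d_8a_7\rangle$, and $a_2$ annihilates the last two classes. So $b$ occurs in $\beta_2a_{14}$, and $a_2b=a_{17}$. By (4.2), $d_8a_7$ does not occur. It follows that $\beta_2a_{17}=\beta_2(a_2b)=wb$.

By 4.1, $\beta_2$ vanishes on $a_7$ and $a_{11}$. Hence $B_3=P(1,a_{11})\oplus\mathbb F_2[d_8](a_7)$. The same lemma gives $\beta_3a_{11}=d_{12}$ and $\beta_3a_7=0$, so $B_4=\mathbb F_2[d_8](1,a_7)$. It also gives $\beta_4a_7=d_8$, so $B_5=\mathbb F_2$. ∎

PROOF OF THEOREM B: We use the standard interpretation of the spectral sequence. Suppose that for each $r$ we have integral classes, killed by $2^r$, whose reductions form a basis of $\mathrm{im}\,\beta_r$. Then the cohomology in positive dimensions is the direct sum of the cyclic groups of order $2^r$ that they generate.

For $r=4$ take the powers $\alpha_8^i$ with $i>0$. For $r=3$ take the monomials $\alpha_8^i\alpha_{12}^j$ with $j>0$. For $r=2$ take the monomial multiples of $\hat w$, $\hat b$ and $\hat w\hat b$, where $\hat b$ is $\delta_4$ of a mod 4 lift of $a_{14}$.

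For $r=1$, note that $Sq^1I_6$ is free over $P$. Indeed, the cycles in $I_6$ are the kernel of a map of free modules over a ring of global dimension two, so they are free. The boundaries are a summand of the cycles, because $h(I_6)$ is free. Thus (4.4) splits, and $Sq^1M$ is free. Lift each element $Sq^1z$ of a $P$-basis to $\delta_2z$, and take monomial multiples. In particular $\hat z_{19}=\delta_2x$. ∎

REMARK 4.6: By [BMO, Theorem A], the groups $SL_4^\epsilon(q)$ with $\nu=2$ have isomorphic 2-fusion systems. So do their central quotients. Theorem B therefore holds for every group in Theorem A(1).

## §5 The Determination of $H^*(McL;\mathbb Z_{(2)})$

Let $T=res^{McL}_U\circ tr_U^{McL}$. Since the index is odd, $T$ is an idempotent on $M$ with image $H^*(McL)$. It commutes with all the Bocksteins. Let $Tr:I_6\to I_7$ be the relative trace, which is a projection.

LEMMA 5.1: *We have $res\circ T=(Tr\oplus Tr)\circ res$. The map $T$ is $P$-linear, and $\alpha_8,\alpha_{12}$ are restrictions of integral classes of $McL$.*

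PROOF: In the double coset formula for $V_i$ and $U$, only the cosets $gU$ with $g^{-1}V_ig\subset U$ contribute. The groups $V_1,V_2$ are not conjugate in $McL$. So these cosets are indexed by $N_{McL}(V_i)/N_U(V_i)=\mathcal A_7/\mathcal A_6$, which gives the formula.

Since $R^8=R^{12}=0$, it follows that $T$ fixes $d_8$ and $d_{12}$. These classes therefore come from $McL$, and $T$ is $P$-linear.

Integrally, $T\alpha_j-\alpha_j$ is then divisible by 2. By Theorem B, $2H^j(U;\mathbb Z_{(2)})$ is generated by $2\alpha_j$ for $j=8,12$. So $T\alpha_j$ is an odd multiple of $\alpha_j$. ∎

LEMMA 5.2: *We have $h(I_7)=P(1,x_{18})$, and $x_{18}=wb$ in $h(I_6)$.*

PROOF: The module $h(I_7)$ is a summand of $P(1,w,b,wb)$. So it is free, on generators whose dimensions are among $0,3,15,18$. Now $I_7^3=0$, and $I_7^{15}$ is spanned by $d_{15}=Sq^1d_{14}$. The class $x_{18}$ is nonzero in homology because $I_7^{17}=I_7^{19}=0$. ∎

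PROOF OF THEOREM C: By 5.1, $T$ acts on the exact sequence of Theorem A(1). Writing $C=P(1,w,b)$, we get an exact sequence
$$0\to TR\to H^*(McL)\to I_7\oplus I_7\to TC\to0.$$
The summand $TC$ contains the generator in dimension zero. It has no generator in dimension 3, since $I_7^3=0$. It has none in dimension 15, since $I_7^{15}\subset D$ and $D\oplus D$ maps into $P(1,w)$. So $TC=P$.

Next, $\beta_4Ta_7=d_8\ne0$ and $\beta_3Ta_{11}=d_{12}\ne0$. Since $R^7$ and $R^{11}$ are one-dimensional, $T$ fixes $a_7$ and $a_{11}$.

The submodule $R'=P(a_2,a_{14},a_{17})$ is the part of $R$ in dimensions $1$ and $2$ mod $4$, so $T$ preserves it. By 4.5, $\beta_2$ maps $R'$ isomorphically onto $P(w,b,wb)$. This module embeds in $h(I_6)\oplus h(I_6)$. By 5.1 and 5.2, $T$ kills its odd-dimensional part and fixes $wb$. Hence $TR'=P(a_{17})$, which proves the exact sequence.

The Bockstein spectral sequence of $McL$ is the image of $T$ on that of $U$. Its higher differentials are thus generated by
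$$\beta_2a_{17}=(x_{18},x_{18}),\qquad\beta_3a_{11}=d_{12},\qquad\beta_4a_7=d_8 .$$
Applying $T$ to (4.4) shows that the image of its first differential is $P(d_{12}a_7)\oplus Sq^1I_7\oplus Sq^1I_7$, a free $P$-module. Let $\hat x_{18}$ be $\delta_4$ of a mod 4 lift of $a_{17}$, and conclude as in the proof of Theorem B. ∎

COROLLARY 5.3: *Let*
$$I_7(t)=\frac{1+t^{18}+t^{20}+t^{21}+t^{24}+t^{25}+t^{27}+t^{45}}{(1-t^8)(1-t^{12})(1-t^{14})(1-t^{15})},\qquad P(t)=\frac1{(1-t^8)(1-t^{12})}.$$
*The Poincaré series of $H^*(McL)$ is $2I_7(t)+(t^7+t^{11}+t^{17}-1)P(t)$. The numbers of cyclic summands of each order in $H^n(McL;\mathbb Z)$ have the following generating functions, and no higher power of 2 occurs.*

| order | generating function |
|---|---|
| 16 | $t^8/(1-t^8)$ |
| 8 | $t^{12}P(t)$ |
| 4 | $t^{18}P(t)$ |
| 2 | $t^{19}P(t)+\dfrac{2t}{1+t}\big(I_7(t)-(1+t^{18})P(t)\big)$ |

∎

## §6 The Lyons Group

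Let $\mathbb F_2[v_4,v_6,v_7]$ be the rank three Dickson algebra. In it $Sq^1v_4=0$, $Sq^1v_6=v_7$ and $Sq^4v_7=v_4v_7$.

We use [AKMU, Theorem 7.3]. The group $Ly$ has two classes of maximal elementary abelian 2-subgroups, a $2^4$ and a $2^3$, and restriction to them gives an exact sequence
$$0\to H^*(Ly)\to I_7\oplus\big(\mathbb F_2[v_4^2,v_6^2]\oplus v_7\mathbb F_2[v_4,v_6,v_7]\big)\to P\to0 .$$
The classes $(d_8,v_4^2)$ and $(d_{12},v_6^2)$ lie in $H^*(Ly)$, and we again call them $d_8,d_{12}$.

PROOF OF THEOREM D: The projection $H^*(Ly)\to I_7$ is onto, with kernel $v_7\mathbb F_2[v_4,v_6,v_7]$. The $Sq^1$-homology of this kernel is $P(v_7,v_4v_7)$. The generators of $h(I_7)$ lift to the cycles $1$ and $(x_{18},0)$. Hence
$$B_2=P(1,v_7,v_4v_7,x_{18}),\qquad Sq^1H^*(Ly)\cong Sq^1I_7\oplus v_7^2\mathbb F_2[v_4,v_6^2,v_7].$$

Restrict to $3^{\cdot}McL$, which has the same 2-local cohomology as $McL$. The classes $d_8,d_{12}$ go to the classes with the same names. We claim that $v_7$ goes to $a_7$.

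Otherwise $v_7$ goes to zero. Its restriction to the odd index subgroup $3^{\cdot}McL{:}2$ is nonzero. Since $H^i(McL)=0$ for $1\le i\le6$, this restriction must be the seventh power of the one-dimensional class. That power is nonzero on an involution outside $3^{\cdot}McL$. But $v_7$ vanishes on every subgroup of order two, a contradiction.

It follows that $v_4v_7=Sq^4v_7$ restricts to $Sq^4(a_2\tau_5)=a_2\tau_9=a_{11}$. The groups $B_2^7,B_2^8,B_2^{11},B_2^{12}$ are one-dimensional, and $B_2^6=B_2^{10}=0$. So naturality and §5 give
$$\beta_3(v_4v_7)=d_{12},\qquad\beta_4v_7=d_8 .$$

The product $v_7\cdot v_4v_7=Sq^1(v_4v_6v_7)$ is zero in $B_2$. Applying $\beta_3$ to it shows that $d_{12}v_7=0$ in $B_3$. This class is nonzero in $B_2$, and $B_2^{18}=\langle x_{18}\rangle$. Therefore
$$\beta_2x_{18}=d_{12}v_7 .$$
Thus $B_3=P(1,v_4v_7)\oplus\mathbb F_2[d_8](v_7)$, $B_4=\mathbb F_2[d_8](1,v_7)$ and $B_5=\mathbb F_2$.

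Take $\alpha_8$, $\alpha_{12}$, $\hat z_{19}$ to be the integral Bocksteins of lifts of $v_7$, $v_4v_7$, $x_{18}$ modulo $16$, $8$, $4$ respectively. The argument for Theorem B now gives the stated decomposition. ∎
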